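# The exact strength of improper PAC learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Chirache placed improper PAC learning from positive information between the finitary DNC problem $\mathsf{DNC}_*$ and weak Kőnig's lemma in the Weihrauch lattice. We prove that its degree is exactly $\mathsf{DNC}_*$, for every bound $d\ge1$ on the VC dimension. This answers both open questions of their paper. We also classify the variants without a dimension bound and without a sample complexity.

Prescribing the quality of the learner produces a strict hierarchy. Apart from a discrete set of thresholds, learning with a feasible expected excess risk $a/\sqrt n$ is equivalent to a single problem $\mathsf{DNC}_k$, where $\log k=\Theta(a^2)$ for large $a$. Finally, we determine the reverse-mathematical strength of the improper Fundamental Theorem of Statistical Learning for countable classes. It is strictly weaker than $\mathrm{WKL}_0$, but becomes equivalent to it under $\Sigma^0_2$-induction.

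## 1. Setting and previous results

We identify $k$ with $\{0,\dots,k-1\}$ and write $\mathcal C|_X=\{h|_X:h\in\mathcal C\}$. A finite set $X$ is *shattered* by $\mathcal C$ if $\mathcal C|_X=\{0,1\}^X$. The dimension $\mathrm{VC}(\mathcal C)$ is the supremum of the sizes of shattered sets.

A *class* is a nonempty closed set $\mathcal C\subseteq2^{\mathbb N}$. A *name* of $\mathcal C$ is an enumeration of all finite prefixes of its members. Enumerations may contain pauses.

A *learner* is a map $A:(\mathbb N\times2)^*\to2^{\mathbb N}$. For a probability distribution $D$ on $\mathbb N\times2$, the risk and excess risk of a hypothesis $h$ are
$$L_D(h)=\Pr_{(x,y)\sim D}[h(x)\ne y],\qquad \mathrm{ex}_D(h,\mathcal C)=\max\Big\{0,\ L_D(h)-\inf_{h'\in\mathcal C}L_D(h')\Big\}.$$
The learner $A$ *learns $\mathcal C$ with sample complexity $m$* if
$$\Pr_{S\sim D^n}\big[\mathrm{ex}_D(A(S),\mathcal C)>2^{-i}\big]<2^{-j}$$
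for all $D$, all $i,j$, and all $n\ge m(i,j)$. Learning is improper: $A(S)$ need not belong to $\mathcal C$.

We write $L_S(h)$ for the fraction of examples in $S$ on which $h$ errs. An *empirical risk minimizer* (ERM) for $\mathcal H$ always returns a member of $\mathcal H$ minimizing $L_S$.

The following problems from [BC] take a name of $\mathcal C$ and ask for a pair $(A,m)$ such that $A$ learns $\mathcal C$ with $m$.

- In $\mathsf{IPAC}^+$, an upper bound on $\mathrm{VC}(\mathcal C)$ is part of the input.
- In $\mathsf{IPAC}^+_{\le d}$, we are promised $\mathrm{VC}(\mathcal C)\le d$. This problem is called $\mathsf{IPAC}^+_{<d+1}$ in [BC].
- In $\mathsf{IPAC}^+_{<\infty}$, we are only promised that $\mathrm{VC}(\mathcal C)$ is finite.

The subscript "$-\mathrm{sample}$" means that $m$ is omitted from the output.

A *Weihrauch reduction* $P\le_WQ$ computes a $Q$-instance from a name of a $P$-instance. It then computes a $P$-solution from that name and any solution of the $Q$-instance. The reduction is *strong*, written $\le_{sW}$, if the second computation does not use the original name. See [BGP].

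A total function $g$ *avoids* a partial function $\psi$ on $\mathbb N$ if $g(e)\ne\psi(e)$ for all $e\in\operatorname{dom}\psi$. The next three problems take an enumeration of the graph of $\psi$.

- $\mathsf{DNC}_k$, for $k\ge2$: find $g\in k^{\mathbb N}$ avoiding $\psi$.
- $\mathsf{DNC}_*$: find some $k\ge2$ together with $g\in k^{\mathbb N}$ avoiding $\psi$.
- $\mathsf{DNC}_{\rm ae}$: find a bounded $g$ that agrees with $\psi$ at only finitely many arguments. No bound is output.

The first two are strongly equivalent to the problems with these names in [BC], by the s-m-n theorem and interleaving of instances.

We also use $\mathsf B$, which asks for an upper bound of a bounded sequence of natural numbers, and $\mathsf{UB}$, which asks for an upper bound of a single natural number. The latter matters only for strong reductions. The problem $\mathsf{PA}$ asks for an oracle of PA degree relative to its input. The closed choice problems $\mathsf C_{\mathbb N}$ and $\mathsf C_{\mathbb R}$ enter only through (F1) below.

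### Best previous results

Delle Rose, Kozachinskiy, Rojas and Steifer [DKRS], building on [AAB+] and [St], characterized the classes that have computable improper learners. Brattka and Chirache [BC] classified proper and relative learning exactly. For improper learning they obtained
$$\mathsf{DNC}_*\le_{sW}\mathsf{IPAC}^+_{\le1}\le_{sW}\mathsf{IPAC}^+_{\le2}\le_{sW}\cdots\le_{sW}\mathsf{IPAC}^+<_W\mathsf{WKL},$$
$$\mathsf{DNC}_*\times\mathsf C_{\mathbb N}\le_W\mathsf{IPAC}^+_{<\infty}\le_W\mathsf C_{\mathbb R},$$
$$\mathsf{PA}\le_W\mathsf{IPAC}^+_{-\rm sample}<_W\mathsf{IPAC}^+.\tag{1}$$
To my knowledge these are the best bounds to date. They asked two questions.

1. Is $\mathsf{IPAC}^+_{\le d}<_W\mathsf{IPAC}^+_{\le d+1}$ for all $d\ge1$?
2. Is $\mathsf{IPAC}^+_{\le d}\le_W\mathsf{DNC}_k$ for some $d\ge1$ and $k>2$?

They also noted that they knew of no analysis of the Fundamental Theorem in reverse mathematics.

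### Standard facts used

**(F1)** We have $\mathsf{WKL}\equiv_{sW}\mathsf{DNC}_2$ and $\mathsf{DNC}_{k+1}<_W\mathsf{DNC}_k$ [J, BHK]. Also $\mathsf B\equiv_W\mathsf C_{\mathbb N}$ and $\mathsf C_{\mathbb R}\equiv_W\mathsf{WKL}\times\mathsf C_{\mathbb N}$ [BGP].

**(F2)** (Sauer–Shelah; see [SB].) A family of VC dimension at most $d$ has at most $\Phi_d(r)=\sum_{i\le d}\binom ri$ restrictions to a set of size $r$.

**(F3)** (See [DL, Chapters 2–4] and [SB, Theorem 6.8].) There is an absolute integer $c$ with the following property. If $\mathrm{VC}(\mathcal H)\le V$, where $V\ge1$, and $A$ is an ERM for $\mathcal H$, then
$$\mathbb E_{S\sim D^n}\,\mathrm{ex}_D(A(S),\mathcal H)\le c\sqrt{V/n}$$
for all $D$ and $n\ge1$. Moreover, $A$ learns $\mathcal H$ with $m(i,j)=c\,4^i(V+j)$.

## 2. New results

**Theorem A (exact degrees).** *Let $1\le d<\infty$.*

1. $\mathsf{IPAC}^+_{\le d}\equiv_{sW}\mathsf{DNC}_*$ *and* $\mathsf{IPAC}^+\equiv_W\mathsf{DNC}_*$.
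2. $\mathsf{IPAC}^+\equiv_{sW}\mathsf{DNC}_*\times\mathsf{UB}$, *and* $\mathsf{IPAC}^+\not\le_{sW}\mathsf{DNC}_3$.
3. $\mathsf{IPAC}^+_{<\infty}\equiv_{sW}\mathsf{DNC}_*\times\mathsf B\equiv_W\mathsf{DNC}_*\times\mathsf C_{\mathbb N}<_W\mathsf C_{\mathbb R}$.
4. *The $-\mathrm{sample}$ versions of $\mathsf{IPAC}^+_{\le d}$, $\mathsf{IPAC}^+$ and $\mathsf{IPAC}^+_{<\infty}$ are all Weihrauch equivalent to $\mathsf{DNC}_{\rm ae}$. Furthermore,* $\mathsf{PA}<_W\mathsf{DNC}_{\rm ae}<_W\mathsf{DNC}_*$.

Thus the strict inequality in the first question fails for every $d\ge1$, and the reduction in the second holds for every $d$ and $k$.

The next theorem says what each individual $\mathsf{DNC}_k$ is worth statistically. For a real $a>0$, let $\mathsf{RATE}_{d,a}$ be the following problem. Given a class $\mathcal C$ with $\mathrm{VC}(\mathcal C)\le d$, find a learner $A$ and $n_0\ge1$ such that
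$$\mathbb E_{S\sim D^n}\,\mathrm{ex}_D(A(S),\mathcal C)\le a/\sqrt n\qquad\text{for all }D\text{ and all }n\ge n_0.$$

A *$(d,k)$-system* is a tuple $\mathbf F=(N;F_0,\dots,F_{k-1})$ with $N,k\ge1$, $0^N\in F_i\subseteq\{0,1\}^N$ and $\mathrm{VC}(F_i)\le d$. Its *union* is $\bigcup_iF_i$. The minimax excess risk of a nonempty $F\subseteq\{0,1\}^N$ is
$$R_n(F)=\min_{\alpha:(N\times2)^n\to\{0,1\}^N}\ \max_{D\text{ on }N\times2}\ \mathbb E_{S\sim D^n}\,\mathrm{ex}_D(\alpha(S),F).$$
Let $\rho_{d,k}(n)$ be the supremum of $R_n(F)$ over all unions $F$ of $(d,k)$-systems, and put
$$\kappa_{d,k}=\limsup_{n\to\infty}\sqrt n\,\rho_{d,k}(n).$$
These constants are nondecreasing in $k$. Their definition involves no computability.

**Theorem B (error rate versus oracle strength).** *For $d,k\ge1$ we have $\kappa_{d,k}=\Theta(\sqrt{d+\log k})$, with absolute implied constants. If $k\ge2$ and $\kappa_{d,k-1}<a<\kappa_{d,k}$, then*
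$$\mathsf{RATE}_{d,a}\equiv_W\mathsf{DNC}_k.$$
*If $a<\kappa_{d,1}$, some instance of $\mathsf{RATE}_{d,a}$ has no solution.*

This covers every $a$ outside the discrete set $\{\kappa_{d,k}:k\ge1\}$, and infinitely many degrees occur for each $d$. We do not classify the threshold values themselves.

A *witness of arity $r$* for $\mathcal C$ assigns to each $r$-element set $X$ a pattern outside $\mathcal C|_X$ [DKRS]. For $1\le d<r$, let $\mathsf{WIT}_{d,r}$ ask for such a witness, given a class of VC dimension at most $d$. Let $\chi(d,r)$ be the least $k$ such that $\{0,1\}^r$ is the union of a $(d,k)$-system.

**Theorem C (witnesses).** *For $1\le d<r$ we have $\mathsf{WIT}_{d,r}\equiv_W\mathsf{DNC}_{\chi(d,r)}$. In particular, $\mathsf{WIT}_{d,r}\equiv_W\mathsf{WKL}$ if and only if $r\le2d$.*

Finally, consider two forms of the improper Fundamental Theorem, formalized in Section 8.

- $\mathrm{FT}$: every countable class of finite VC dimension is learned by some $A$ with some $m$.
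- $\mathrm{UFT}$: for every $d$ there is an $m$ such that every countable class of VC dimension at most $d$ is learned by some $A$ with $m$.

As in [DHS], $\mathrm{DNR}(k,f)$ asserts that some $g:\mathbb N\to k$ avoids $e\mapsto\varphi^f_e(e)$.

**Theorem D (reverse mathematics).** *$\mathrm{RCA}_0$ proves*
$$\mathrm{FT}\leftrightarrow\forall f\,\exists k\,\mathrm{DNR}(k,f),\qquad\mathrm{UFT}\leftrightarrow\exists k\,\forall f\,\mathrm{DNR}(k,f).$$
*Consequently, neither implication in $\mathrm{WKL}\Rightarrow\mathrm{UFT}\Rightarrow\mathrm{FT}$ reverses over $\mathrm{RCA}_0+\mathrm B\Sigma^0_2$. All three statements are equivalent over $\mathrm{RCA}_0+\mathrm I\Sigma^0_2$.*

**Origin of the methods.** Cenzer and Hinman [CH] showed that a $\mathsf{DNC}_{\lceil n/s\rceil}$ oracle can uniformly avoid enumerated subsets of $n$ that have at most $s<n$ elements. Lemma 1 below is a structural version of this phenomenon. It retains the shape of the enumerated set as well as its size, which Theorems B and C require. The zero-padding in Lemma 3 comes from [DKRS]. The block coding in Lemma 4 extends that of [BC]. The effective use of the no-free-lunch argument follows [AAB+, St].

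## 3. From DNC functions to learners

**Lemma 1 (list lemma).** *From a name $p$ of a class $\mathcal C$ one can enumerate a partial function $\psi_p$ with the following property. There is a single algorithm, not using $p$, that takes $k\ge2$, $d\ge0$, $N\ge1$ and any $g\in k^{\mathbb N}$, and outputs a list of at most $k-1$ subfamilies of $\{0,1\}^N$, each of VC dimension at most $d$. If $g$ avoids $\psi_p$ and $\mathrm{VC}(\mathcal C)\le d$, then one of these families includes $\mathcal C|_N$.*

*Proof.* Let $T_N$ be the finite set of nonempty repetition-free sequences of elements of $\{0,1\}^N$, ordered by the prefix relation $\preceq$. Let $\tau_N\in T_N$ list $\mathcal C|_N$ in order of first appearance in $p$. The relation $\sigma\preceq\tau_N$ is semidecidable from $p$, uniformly in $N$ and $\sigma$.

A *query* is a tuple $q=(N;\sigma_0,\dots,\sigma_{k-1})$, for any $k\ge2$, in which the $\sigma_i\in T_N$ are pairwise incomparable. Code queries by natural numbers, and define
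$$\psi_p(q)=i\iff\sigma_i\preceq\tau_N.$$
At most one $i$ qualifies. So $\psi_p$ is a partial function, and its graph is enumerable from $p$.

Given $k,d,N,g$, call $\sigma\in T_N$ a *survivor* if

- the set of entries of $\sigma$ has VC dimension at most $d$, and
- there is no query $q=(N;\sigma_0,\dots,\sigma_{k-1})$ with $\sigma_{g(q)}\preceq\sigma$.

This is decidable from finitely many values of $g$. Output the sets of entries of the $\preceq$-maximal survivors.

Suppose there were $k$ distinct maximal survivors. They would be pairwise incomparable and so would form a query $q$. The one with index $g(q)$ would then not be a survivor. Hence the list has length at most $k-1$.

If $g$ avoids $\psi_p$ and $\mathrm{VC}(\mathcal C)\le d$, then $\tau_N$ is a survivor. It is therefore a prefix of a maximal survivor, whose set of entries includes $\mathcal C|_N$. ∎

Note that $\psi_p$ depends on neither $k$ nor $d$. Write $\oplus$ for coordinatewise addition modulo 2.

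**Corollary 2.** *Suppose $\mathrm{VC}(\mathcal C)\le d$ and $g\in k^{\mathbb N}$ avoids $\psi_p$. From $p,k,d,g,N$ one can compute $v\in\{0,1\}^N$ and a family $G_N\supseteq\mathcal C|_N$ such that $G_N\oplus v$ is the union of a $(d,k-1)$-system.*

*Proof.* Find some $v\in\mathcal C|_N$. Let $G_N$ be the union of the listed families that contain $v$. Translation by $v$ preserves VC dimension and sends $v$ to $0^N$. If fewer than $k-1$ families remain, repeat one of them. ∎

We next bound the VC dimension of unions. If a union of at most $k$ families of VC dimension at most $d$ shatters $r$ points, then (F2) gives
$$2^r\le k\,\Phi_d(r)\le k\sum_{i=0}^r\binom ri3^{d-i}=k\,3^d(4/3)^r.$$
Since $3\le(3/2)^3$ and $2\le(3/2)^2$, it follows that
$$r\le3d+2\lceil\log_2k\rceil.\tag{2}$$
Put $V(k,d)=3d+2\lceil\log_2k\rceil+1$.

**Lemma 3.** *From $k\ge2$, $d$ and any $g\in k^{\mathbb N}$ one can compute a total learner $A_{k,d,g}$ that is an ERM for a family $\mathcal H$ with $\mathrm{VC}(\mathcal H)\le V(k,d)$. If $g$ avoids $\psi_p$ and $\mathrm{VC}(\mathcal C)\le d$, then $\mathcal C|_N\subseteq\mathcal H|_N$ for every $N$. In that case $A_{k,d,g}$ learns $\mathcal C$ with*
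$$m_{k,d}(i,j)=c\,4^i\big(V(k,d)+j\big),$$
*and its expected excess risk relative to $\mathcal C$ is at most $c\sqrt{V(k,d)/n}$.*

*Proof.* Let $E_N$ be the union of the list in Lemma 1. Let $U$ be the set of binary strings $w$ such that $w|_N\in E_N$ for $1\le N\le|w|$. This set contains the empty string, is closed under prefixes, and is decidable from $k,d,g$. Put
$$\mathcal H=\{w0^\omega:w\in U\}.$$
Then $\mathcal H|_N=\{w0^{N-|w|}:w\in U,\ |w|\le N\}$ is a finite set that we can compute. Given a sample, choose $N$ above all its points, take the first element of $\mathcal H|_N$ making the fewest errors, and pad it with zeros. This defines an ERM for $\mathcal H$.

Suppose $\mathcal H$ shatters $x_1<\dots<x_r<x$. Each pattern on $x_1,\dots,x_r$ is realized by some $w0^\omega$ with $w\in U$ and value 1 at $x$. Necessarily $|w|>x$, so $w|_{x+1}\in E_{x+1}$. Thus $E_{x+1}$ shatters $r$ points, and (2) gives $r+1\le V(k,d)$.

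If $g$ avoids $\psi_p$ and $\mathrm{VC}(\mathcal C)\le d$, every prefix of a member of $\mathcal C$ lies in $U$. Hence $\mathcal C|_N\subseteq\mathcal H|_N$ for all $N$. Since $L_D$ is continuous on $2^{\mathbb N}$, we get $\inf_{\mathcal H}L_D\le\inf_{\mathcal C}L_D$. The remaining claims follow from (F3). ∎

## 4. From learners to DNC functions

Fix $d\ge1$. Computably assign pairwise disjoint *blocks* $X(e,\mathbf F)$ to all $e\in\mathbb N$ and all $(d,k)$-systems $\mathbf F=(N;F_0,\dots,F_{k-1})$, for all $k$. The block $X(e,\mathbf F)$ consists of $N$ even numbers, and we identify it with $N$ in increasing order.

For a partial function $\psi$, let $\mathcal C^d_\psi$ consist of

- the zero hypothesis, and
- for each $e$ and each $(d,k)$-system $\mathbf F$ with $\psi(e)=i<k$, the hypotheses that vanish outside $X(e,\mathbf F)$ and restrict to a member of $F_i$ on it.

**Lemma 4.** *The set $\mathcal C^d_\psi$ is a class of VC dimension at most $d$. A name for it can be computed from an enumeration of $\psi$. If $\mathbf F$ is a $(d,k)$-system and $\psi(e)=i<k$, then*
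$$\mathcal C^d_\psi|_{X(e,\mathbf F)}=F_i.\tag{3}$$

*Proof.* The members can be enumerated from $\psi$. Each block supports finitely many of them, so the only possible accumulation point is the zero hypothesis. Thus the set is closed. Equation (3) holds because $0^N\in F_i$.

A nonempty shattered set carries the all-ones pattern, so it lies in a single block. The restriction of the class to that block is either $\{0^N\}$ or some $F_i$. Hence the shattered set has size at most $d$. ∎

**Lemma 5.** *Given a learner $A$, an integer $n\ge1$ and a set $X$ of size $2n$, one can compute a pattern $u\in\{0,1\}^X$ with the following property. If $A$ learns $\mathcal C$ with $m$ and $n\ge m(3,3)$, then $u\notin\mathcal C|_X$.*

*Proof.* Let $D_u$ be uniform on the graph of $u$. Choose $u$ uniformly at random and then draw $S\sim D_u^n$. At least half of $X$ is absent from $S$. Conditional on $S$, the labels of the absent points are uniform. Hence the average of $L_{D_u}(A(S))$ is at least $1/4$.

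Risks are at most 1, so some $u$ satisfies
$$\Pr_{S\sim D_u^n}\big[L_{D_u}(A(S))>1/8\big]\ge1/8.$$
These probabilities are rational and can be computed exactly from $A$, so we can find such a $u$. If $u\in\mathcal C|_X$, then $\inf_{\mathcal C}L_{D_u}=0$, and the learning condition fails for $i=j=3$. ∎

**Corollary 6.** *From $A$ and $n\ge1$ one can compute $g^A_n:\mathbb N\to4^n$ with the following property. If $A$ learns a class including $\mathcal C^1_\psi$ with $m$, and $n\ge m(3,3)$, then $g^A_n$ avoids $\psi$.*

*Proof.* List $\{0,1\}^{2n}$ as $u_0,\dots,u_{4^n-1}$. Let $\mathbf F$ be the $(1,4^n)$-system with $F_i=\{0^{2n},u_i\}$. Let $g^A_n(e)$ be the index of the pattern that Lemma 5 produces on $X(e,\mathbf F)$. By (3), this index differs from $\psi(e)$. ∎

## 5. Proof of Theorem A

### The equivalences in parts 1–3

For the upper bounds, submit $\psi_p$ to $\mathsf{DNC}_*$. From a solution $(k,g)$ and any $d'\ge\mathrm{VC}(\mathcal C)$, Lemma 3 computes the solution $(A_{k,d',g},m_{k,d'})$ without using $p$. We obtain $d'$ as follows.

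- For $\mathsf{IPAC}^+_{\le d}$, take the constant $d$.
- For $\mathsf{IPAC}^+$, read it from the input. In a strong reduction, pass it through $\mathsf{UB}$.
- For $\mathsf{IPAC}^+_{<\infty}$, apply $\mathsf B$ to the sequence whose $s$-th term is the largest size of a set seen to be shattered after $s$ steps of $p$ (initially 0). The supremum of this sequence is $\mathrm{VC}(\mathcal C)$.

For the lower bounds, let $(A,m)$ be a solution for $\mathcal C^1_\psi$ and put $n=\max\{1,m(3,3)\}$. By Corollary 6, $(4^n,g^A_n)$ solves $\mathsf{DNC}_*$. This proves part 1.

Suppose we are also given a bounded sequence, with maximum $b$. Enlarge $\mathcal C^1_\psi$ by all hypotheses supported on the first $b$ odd numbers. A name of the enlarged class is computable from the inputs. The class shatters $b$ points and has VC dimension at most $\max\{1,b\}$.

A solution $(A,m)$ for this class again yields $(4^n,g^A_n)$. By Lemma 5 no set of size $2n$ is shattered, so $b<2n$. Hence $\mathsf{DNC}_*\times\mathsf B\le_{sW}\mathsf{IPAC}^+_{<\infty}$.

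If $b$ is given as a number, we can also supply the dimension bound. This gives $\mathsf{DNC}_*\times\mathsf{UB}\le_{sW}\mathsf{IPAC}^+$. The equivalence with $\mathsf{DNC}_*\times\mathsf C_{\mathbb N}$ follows from (F1).

### The separation in part 2

It suffices to refute $\mathsf{UB}\le_{sW}\mathsf{DNC}_3$. Suppose a reduction sends $b$ to the instance $\theta_b$. Regard $\theta_b$ as a point of the compact space $\{0,1,2,\bot\}^{\mathbb N}$, writing $\bot$ where it is undefined or exceeds 2. Some subsequence of $(\theta_b)$ converges to a point $\theta_\infty$.

Choose $g\in3^{\mathbb N}$ avoiding both $\theta_0$ and $\theta_\infty$. Since $g$ solves $\theta_0$, the reduction outputs a number $b_0$ after reading a finite prefix $g|_t$.

Take $b>b_0$ with $\theta_b|_t=\theta_\infty|_t$. Then $g|_t$ extends to a solution of $\theta_b$. On that solution the reduction outputs $b_0<b$, a contradiction.

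### The separation in part 3

By (F1), it suffices to refute $\mathsf{DNC}_2\le_W\mathsf{DNC}_*\times\mathsf B$. Suppose there is such a reduction.

The enumerations of partial functions form a nonempty closed subset $P$ of Baire space. Let $P_b$ consist of those for which the computed $\mathsf B$-instance is bounded by $b$. The sets $P_b$ are closed and cover $P$. By the Baire category theorem, some $P_b$ contains all elements of $P$ extending some finite consistent enumeration $w$.

Any instance of $\mathsf{DNC}_2$ can be shifted beyond the arguments mentioned in $w$ and enumerated after $w$. On these inputs the call to $\mathsf B$ can be answered by the constant $b$. Thus $\mathsf{DNC}_2\le_W\mathsf{DNC}_*\le_W\mathsf{DNC}_3$, contradicting (F1).

### Part 4

It is enough to prove the upper bound for classes of unspecified finite dimension, and the lower bound for dimension at most 1.

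*Upper bound.* Let $p$ name a class of finite VC dimension. Submit $\psi'(\langle e,j\rangle)=\psi_p(e)$ to $\mathsf{DNC}_{\rm ae}$, and let $g$ be a solution. Put
$$g_k(e)=\min\{g(\langle e,k\rangle),\,k-1\}.$$
For all sufficiently large $k$, the function $g_k$ avoids $\psi_p$ and $k\ge\mathrm{VC}(\mathcal C)$.

On samples of size $n$, run $A_{k,k,g_k}$ with $k=2+\lfloor\sqrt n\rfloor$. This defines a total learner. By Lemma 3, for large $n$ its expected excess risk is $O(n^{-1/4})$, uniformly in $D$. By Markov's inequality it learns $\mathcal C$ with some sample complexity.

*Lower bound.* Suppose $A$ learns $\mathcal C^1_\psi$ with an unknown sample complexity. By Corollary 6 there is a least $n^*\ge1$ such that $g^A_{n^*}$ avoids $\psi$.

Let $n(e)$ be the least $n\ge1$ such that $g^A_n$ avoids the part of $\psi$ enumerated within $e$ steps. This is computable from $A$ and the enumeration. We have $n(e)\le n^*$, with equality for large $e$. Hence $e\mapsto g^A_{n(e)}(e)$ solves $\mathsf{DNC}_{\rm ae}$.

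*Strictness.* By (1) and the equivalences just proved, it remains to show $\mathsf{DNC}_{\rm ae}\not\le_W\mathsf{PA}$. Apply a supposed reduction to a computable enumeration of $e\mapsto\varphi_e(e)$. We obtain a Turing functional $\Gamma$ such that, for every $Y\in2^{\mathbb N}$ of PA degree, $\Gamma^Y$ is total and $\Gamma^Y(e)=\varphi_e(e)$ for only finitely many $e$.

We claim that for every binary string $\sigma$ and every $s$, there are $\tau\succeq\sigma$ and $e>s$ with $\Gamma^\tau(e){\downarrow}=\varphi_e(e){\downarrow}$. To see this, define $f(e)$ by searching for $\tau\succeq\sigma$ with $\Gamma^\tau(e){\downarrow}$ and returning that value. Since $\sigma$ has an extension of PA degree, $f$ is total and computable. Any index $e>s$ for $f$ proves the claim.

Let $\tau(\sigma,s)$ be the first such string found by a computable search. Fix $Z\in2^{\mathbb N}$ of PA degree. Let $\sigma_0$ be empty, and put
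$$\sigma_{s+1}=\tau(\sigma_s,s)^\frown Z(s),\qquad Y=\bigcup_s\sigma_s.$$
By replaying the construction, $Y$ computes $Z$, so $Y$ has PA degree. But $\Gamma^Y(e)=\varphi_e(e)$ for infinitely many $e$. This contradiction completes the proof. ∎

## 6. Proof of Theorem B

### The size of the constants

The bound $\kappa_{d,k}=O(\sqrt{d+\log k})$ follows from (2) and (F3).

For the lower bound, put $V=\max\{d,\lfloor\log_2k\rfloor\}$. The cube $\{0,1\}^V$ is the union of a $(d,k)$-system: use the cube itself if $V=d$, and the families $\{0^V,u\}$ otherwise.

We apply Assouad's standard argument. For $n\ge V$ let $\eta=\frac18\sqrt{V/n}$. For $u\in\{0,1\}^V$, let $Q_u$ choose $x<V$ uniformly and give it the label $u(x)$ with probability $\frac12+\eta$. If $u$ and $u'$ differ in one coordinate, then
$$\mathrm{KL}(Q_u^n\,\|\,Q_{u'}^n)=\frac nV\,2\eta\ln\frac{1+2\eta}{1-2\eta}\le\frac{16n\eta^2}V=\frac14.$$
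By Pinsker's inequality, their total variation distance is less than $1/2$. So for uniformly random $u$, every learner gets each coordinate of $u$ wrong with probability at least $1/4$.

The excess risk is $2\eta$ times the fraction of wrong coordinates. Hence $R_n(\{0,1\}^V)\ge\eta/2$, and $\kappa_{d,k}\ge\sqrt V/16$.

### If $a>\kappa_{d,k-1}$, then $\mathsf{RATE}_{d,a}\le_W\mathsf{DNC}_k$

Fix a rational $b$ with $\kappa_{d,k-1}<b<a$. For a sample size $n$, write $t=\lceil n^{3/4}\rceil$ and $s=n-t$. Fix $n_0$ such that for all $n\ge n_0$,
$$s\ge1,\qquad\rho_{d,k-1}(s)<\frac b{\sqrt s},\qquad\frac b{\sqrt s}+\frac2{t+1}\le\frac a{\sqrt n}.$$
The constants $b$ and $n_0$ do not depend on the instance, so we build them into the reduction.

Given a name $p$, obtain $g\in k^{\mathbb N}$ avoiding $\psi_p$. On samples of size less than $n_0$, the learner returns the zero hypothesis. On a sample of size $n\ge n_0$, it proceeds as follows.

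1. Let $N$ be one more than the largest point among the first $t$ examples. Compute $G_N$ by Corollary 2.
2. From $G_N$ and $s$, find $\alpha:(N\times2)^s\to\{0,1\}^N$ whose worst-case expected excess risk relative to $G_N$ is less than $b/\sqrt s$.
3. Let $\pi(x,y)=(x,y)$ for $x<N$, and $\pi(x,y)=(0,0)$ otherwise. Apply $\alpha$ to the $\pi$-images of the last $s$ examples, and pad the result with zeros.

The map in step 2 exists. Indeed, flipping labels by $v$ preserves minimax risk, so $R_s(G_N)\le\rho_{d,k-1}(s)<b/\sqrt s$.

It can also be found effectively. There are finitely many candidates $\alpha$. The worst-case risk of each is the maximum of a computable continuous function on a finite-dimensional simplex. This maximum is a computable real, uniformly in the data, so the strict inequality is semidecidable.

To bound the risk, fix $D$ and condition on the first $t$ examples. Let $\mu=\Pr_{(x,y)\sim D}[x\ge N]$, and let $D'$ be the image of $D$ under $\pi$. The sample passed to $\alpha$ has law $(D')^s$, and
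$$|L_D(h)-L_{D'}(h|_N)|\le\mu\qquad\text{for every }h\in2^{\mathbb N}.$$
Since $\mathcal C|_N\subseteq G_N$, the conditional expected excess risk is at most $b/\sqrt s+2\mu$.

Finally, $\mathbb E\mu$ is the probability that the last of $t+1$ independent points is strictly larger than all the others. By symmetry, this is at most $1/(t+1)$. The expected excess risk is therefore at most $a/\sqrt n$.

### If $a<\kappa_{d,k}$, any solution for $\mathcal C^d_\psi$ uniformly computes a $k$-valued function avoiding $\psi$

Fix a rational $b$ with $a<b<\kappa_{d,k}$. Let $(A,n_0)$ solve $\mathsf{RATE}_{d,a}$ on $\mathcal C^d_\psi$.

Given $e$, search for $n\ge n_0$, a $(d,k)$-system $\mathbf F$, an index $i<k$, and a rational distribution $D$ on $X(e,\mathbf F)\times2$ such that
$$\mathbb E_{S\sim D^n}\,\mathrm{ex}_D\big(A(S)|_{X(e,\mathbf F)},F_i\big)>b/\sqrt n.\tag{4}$$
This condition is decidable from $A$. Put $g(e)=i$ for the first tuple found.

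The search terminates. Since $b<\kappa_{d,k}$, there are $n\ge n_0$ and a system $\mathbf F$ whose union $F$ satisfies $R_n(F)>b/\sqrt n$. The restriction of $A$ to $X(e,\mathbf F)$ is one of the maps in the definition of $R_n(F)$. So its expected excess risk relative to $F$ exceeds $b/\sqrt n$ for some $D$. By continuity, $D$ can be taken rational. Choose $i$ such that $F_i$ contains a minimizer of $L_D$ over $F$. Then (4) holds.

If $\psi(e)=g(e)$, then (3) and (4) contradict the guarantee on $A$. Hence $g$ avoids $\psi$.

For $k\ge2$, this and the preceding reduction give the claimed equivalence. For $k=1$, take $\psi$ identically zero. No function into $\{0\}$ avoids it, so $\mathcal C^d_\psi$ has no solution. ∎

## 7. Proof of Theorem C

Put $k=\chi(d,r)$. It is finite because the families $\{0^r,u\}$ cover the cube. It is at least 2 because $d<r$.

*Upper bound.* Obtain $g\in k^{\mathbb N}$ avoiding $\psi_p$. Given $X$ of size $r$, compute $G_N$ and $v$ from Corollary 2 for some $N>\max X$. Then $(G_N\oplus v)|_X$ is the union of a $(d,k-1)$-system. By minimality of $k$, it is not the whole cube. So we can find a pattern outside $G_N|_X$, and this pattern lies outside $\mathcal C|_X$.

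*Lower bound.* Fix a $(d,k)$-system $\mathbf F$ with union $\{0,1\}^r$. Given a witness for $\mathcal C^d_\psi$, let $u$ be its value on $X(e,\mathbf F)$. Let $g(e)$ be the least $i$ with $u\in F_i$. By (3), $g$ avoids $\psi$.

*The threshold.* By (F1), it remains to show that $\chi(d,r)=2$ exactly when $r\le2d$.

Suppose $r\le2d$. Let $F_0$ consist of the strings with at most $d$ ones. Let $F_1$ consist of the remaining strings together with $0^r$. Every nonzero member of $F_1$ has at most $d-1$ zeros. On any $d+1$ coordinates, $F_0$ therefore omits the all-ones pattern and $F_1$ omits the patterns with exactly one 1. So $\chi(d,r)=2$.

Suppose $r\ge2d+1$. Then $\Phi_d(r)\le2^{r-1}$. By (F2), two families of VC dimension at most $d$ that share $0^r$ cover at most $2^r-1$ strings. So $\chi(d,r)\ge3$. ∎

## 8. Proof of Theorem D

### Formalization

We use the conventions of [Si]. A *countable class* is a sequence $(h_l)_{l\in\mathbb N}$ of binary functions. It has VC dimension at most $d$ if on each set of size $d+1$ some pattern is realized by no $h_l$.

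The learner $A$ *learns it with $m$* if
$$\Pr_{S\sim D^n}\big[L_D(A(S))>L_D(h_l)+2^{-i}\big]<2^{-j}$$
for all $i,j,l$, all $n\ge m(i,j)$, and all finitely supported rational distributions $D$. All probabilities here are finite rational sums.

Classically, approximation in total variation shows that this definition agrees with the one in Section 1, up to replacing $m(i,j)$ by $m(i+1,j+1)$.

We now work in $\mathrm{RCA}_0$.

### From learning to DNR

Given $f$, let $\psi(e)=\varphi^f_e(e)$. The class $\mathcal C^1_\psi$ can be listed recursively in $f$, by repeating the zero hypothesis while waiting. Its VC dimension is at most 1, by the argument of Lemma 4.

Lemma 5 and Corollary 6 use only finite averages and bounded searches, so they are available in $\mathrm{RCA}_0$. If $A$ learns this class with $m$, they give $\mathrm{DNR}(4^n,f)$ for $n=\max\{1,m(3,3)\}$.

Thus $\mathrm{FT}$ implies $\forall f\exists k\,\mathrm{DNR}(k,f)$. Under $\mathrm{UFT}$, we can choose $m$, and hence $n$, independently of $f$. This gives $\exists k\forall f\,\mathrm{DNR}(k,f)$.

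### From DNR to learning

Let $(h_l)$ have VC dimension at most $d$, and let $p$ enumerate its prefixes. Assume $\mathrm{DNR}(k,p)$, where we may take $k\ge2$. Since $\psi_p$ is partial recursive in $p$, the s-m-n theorem gives $g:\mathbb N\to k$ avoiding $\psi_p$.

For each $N$, the finite sequence $\tau_N$ of Lemma 1 exists by bounded $\Sigma^0_1$-comprehension and $\Sigma^0_1$-bounding. The lists, the set $U$ and the learner $A=A_{k,d,g}$ are primitive recursive in $g$. The usual inductive proof of (F2) uses only induction on a primitive recursive predicate.

Hence the combinatorial conclusions of Lemma 3 hold in $\mathrm{RCA}_0$. For each $N$, the finite family $F=\mathcal H|_N$ has VC dimension at most $V=V(k,d)$ and contains every $h_l|_N$. On samples from $N\times2$, the restriction of $A$ is an ERM for $F$.

In place of (F3), we use a symmetrization estimate involving only finite rational sums. Let $D$ be a rational distribution on $N\times2$, and put
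$$\ell=V+1,\qquad Z=\max_{h\in F}|L_S(h)-L_D(h)|.$$
Let $S'$ be an independent second sample of size $n$, and let $\xi_1,\dots,\xi_n$ be independent uniform signs. Let $z_t(h)\in\{-1,0,1\}$ be the error of $h$ on the $t$-th example of $S$ minus its error on the $t$-th example of $S'$.

Jensen's inequality and invariance under swapping corresponding examples give
$$\mathbb EZ^{2\ell}\le\mathbb E_{S,S'}\,\mathbb E_\xi\max_{h\in F}\Big(\frac1n\sum_{t=1}^n\xi_tz_t(h)\Big)^{2\ell}.$$
For fixed $S,S'$, there are at most $\Phi_V(2n)\le(2n+1)^V$ different vectors $z(h)$.

For each such vector, expand $\mathbb E_\xi(\sum_t\xi_tz_t)^{2\ell}$. A term is nonzero only if its $2\ell$ indices can be matched in equal pairs. There are at most $(2\ell)^\ell n^\ell$ such terms, and each is at most 1. Bounding the maximum by the sum gives
$$\mathbb EZ^{2\ell}\le(2n+1)^V(2\ell)^\ell n^{-\ell}\le(6\ell)^\ell/n.$$

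Empirical risk minimization gives $L_D(A(S))\le L_D(h_l)+2Z$. By Markov's inequality, $A$ learns the class with
$$m(i,j)=2^j\big(6\ell\cdot4^{i+1}\big)^\ell+1.$$
This function depends only on $d$ and $k$. So $\forall f\exists k\,\mathrm{DNR}(k,f)$ implies $\mathrm{FT}$, and $\exists k\forall f\,\mathrm{DNR}(k,f)$ implies $\mathrm{UFT}$.

### The separations

Dorais, Hirst and Shafer [DHS] proved that both implications in
$$\mathrm{WKL}\ \Rightarrow\ \exists k\forall f\,\mathrm{DNR}(k,f)\ \Rightarrow\ \forall f\exists k\,\mathrm{DNR}(k,f)$$
are strict over $\mathrm{RCA}_0+\mathrm B\Sigma^0_2$. They also proved that the three statements are equivalent over $\mathrm{RCA}_0+\mathrm I\Sigma^0_2$. The remaining assertions of Theorem D follow. ∎
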